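\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Ulrich bundles and curves on del Pezzo surfaces]{Ulrich bundles and theta-divisors for arbitrary smooth curves on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be any smooth irreducible curve of degree $dr$ on a del Pezzo surface $X_d\subseteq\PP^d$. We prove that three conditions are equivalent: $C$ is the first Chern class of an Ulrich bundle, the kernel bundle $M_C$ is semistable, and $M_C$ admits a theta-divisor. This removes the genericity assumption from a theorem of Coskun, Kulkarni and Mustopa. For curves of arbitrary degree we compute the cohomology of a general twist of $M_C$.

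We also prove the Minimal Resolution Conjecture for the general curve in the class of any Ulrich bundle on $X_d$, and for every smooth curve in such a class when $d\le 4$.
\end{abstract}
\maketitle

\section{Introduction}

A vector bundle $\cE$ on a smooth projective surface $X\subseteq\PP^N$ is \textit{Ulrich} if $\cE(-1)$ and $\cE(-2)$ have no cohomology. Equivalently, its module of twisted sections has a linear resolution of the shortest possible length \cite{ESW}. Such a bundle is globally generated, so if its rank is $r$, then $r$ general sections become dependent along a smooth curve. In this article we determine which smooth curves arise as degeneracy loci of $r$ sections when $X$ is a del Pezzo surface $X_d\subseteq\PP^d$.

The answer involves the \textit{kernel bundle} of a smooth irreducible curve $C\subseteq X_d$,
$$M_C:=\ker\bigl(H^0(\cO_{X_d}(1))\otimes\cO_C\to\cO_C(1)\bigr).$$
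If $C$ has degree $dr$ and genus $g$, then $M_C$ has rank $d$ and slope $-r$. It \textit{admits a theta-divisor} if $H^0(M_C\otimes L)=H^1(M_C\otimes L)=0$ for some line bundle $L$, necessarily of degree $g-1+r$. A bundle which admits a theta-divisor is semistable. The converse holds in rank $2$ but fails in higher rank, by examples of Raynaud \cite{Ray} and Popa \cite{Po}; see \cite{Bea} for a survey.

Coskun, Kulkarni and Mustopa proved that the class $D$ of a smooth nondegenerate curve of degree $dr$ is the first Chern class of a rank-$r$ Ulrich bundle if and only if $M_C$ admits a theta-divisor for \textit{general} $C\in|D|$ \cite[Theorem 1.1]{CKM}. Their abstract and Corollary 1.3 are worded for a given smooth curve, but the proof starts from general sections of the bundle and reaches only an unspecified open subset of $|D|$. Our main result covers every smooth curve, and shows that semistability is already sufficient.

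\begin{thm}\label{main}
Let $C\subseteq X_d$ be any smooth irreducible curve of degree $dr$. Then the following are equivalent:
\begin{itemize}
\item[(i)] The class of $C$ is the first Chern class of a rank-$r$ Ulrich bundle on $X_d$.
\item[(ii)] $M_C$ is semistable.
\item[(iii)] $M_C$ admits a theta-divisor.
\item[(iv)] $C$ is the degeneracy divisor of $r$ sections of a rank-$r$ Ulrich bundle on $X_d$.
\end{itemize}
\end{thm}

Thus (ii), (iii) and (iv) depend only on the class of $C$. It was observed in \cite{CKM} that a curve satisfying (ii) but not (i) would give a base point of the theta map on the moduli space ${\rm SU}_C(d)$. No such curve exists, and more generally we have:

\begin{cor}
Let $C\subseteq X_d$ be a smooth irreducible curve of degree $dr$ and genus $g\ge2$ with $M_C$ semistable, and let $\eta^{\otimes d}\cong\cO_C(1)$. Then the theta map ${\rm SU}_C(d)\dashrightarrow|d\Theta|$ is defined at $M_C\otimes\eta$.
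\end{cor}

The method does not require $d$ to divide the degree. In general it shows that Riemann--Roch, applied to subbundles, accounts for all the sections of a general twist of $M_C$.

\begin{thm}\label{anydegree}
Let $C\subseteq X_d$ be any smooth irreducible curve, and let $L$ be a general line bundle on $C$ of any given degree. Then
$$h^0(M_C\otimes L)=\max_{G}\chi(G\otimes L),$$
where $G$ ranges over the subbundles of $M_C$, including $0$ and $M_C$.
\end{thm}

Farkas, Musta\c{t}\v{a} and Popa \cite{FMP} translated the Minimal Resolution Conjecture (MRC) for points on a curve into a statement about general twists of all the bundles $\wedge^iM_C$, and proved it for every canonical curve. For later results on curves which are general in a family, see \cite{AFO,FL}. On $X_d$, the equivalence of (i) and (ii) below was proved in \cite{CKM} for $d=3$. For $d\ge4$ it was obtained there under the hypothesis that MRC holds for the general curve in each generator of the semigroup of Ulrich classes \cite[Theorem 1.5]{CKM}. We remove this hypothesis.

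\begin{thm}\label{mrc}
Let $D$ be the class of a smooth irreducible nondegenerate curve of degree $dr$ on $X_d$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $D$ is the first Chern class of a rank-$r$ Ulrich bundle on $X_d$.
\item[(ii)] MRC holds for the general member of $|D|$.
\end{itemize}
If $d\le4$, they are also equivalent to:
\begin{itemize}
\item[(iii)] MRC holds for every smooth member of $|D|$.
\end{itemize}
\end{thm}

The Veronese surface $X_9$ carries Ulrich bundles of ranks $2$ and $3$ \cite{ESW}, hence of every rank $r\ge2$. This gives the next statement. Its case $r=3$, which concerns half-canonical curves of genus $28$, was singled out as open in \cite{CKM}.

\begin{cor}
For every $r\ge2$, MRC holds for a general plane curve of degree $3r$ embedded in $\PP^9$ by cubics.
\end{cor}

On a cubic surface, Theorem \ref{anydegree} gives a criterion valid in all degrees.

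\begin{cor}\label{cubic}
A smooth irreducible nondegenerate curve $C$ on a smooth cubic surface satisfies MRC if and only if no integer lies strictly between the smallest and the largest Harder--Narasimhan slope of $M_C$.
\end{cor}

We leave two questions open. We do not know whether condition (iii) of Theorem \ref{mrc} is equivalent to the others when $d\ge5$. Nor do we know whether the implication (i)$\Rightarrow$(iv) of Theorem \ref{main} holds for all singular curves. For sums of rational normal curve classes, and hence for all Ulrich classes on a cubic surface, it holds for every effective divisor (Proposition \ref{singular}).

The proof of Theorem \ref{main} follows the pattern of Lazarsfeld's argument in \cite{Laz}: unexpected cohomology on $C$ produces endomorphisms of a bundle $\cE$ on the surface. Lazarsfeld uses generic smoothness over the linear system, which is not available for a fixed curve. We use instead an anticanonical curve $T$. Endomorphisms of $\cE|_T$ act on $H^0(\cE)$, and so move the pair $(C,L)$ from which $\cE$ is built. Certain of these motions keep $C$ fixed. They then trace out rational curves in $\Pic(C)$, which must be constant, and this forces the endomorphisms to extend to the surface. The motions were suggested by the Poisson structure that $T$ induces on moduli of sheaves \cite{Bot}, but no Poisson geometry is used.

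\bigskip

\textbf{Conventions:} The ground field is $\CC$. We write $X=X_d\subseteq\PP^d$ for a smooth anticanonically embedded del Pezzo surface, $3\le d\le9$, and put $H=-K_X$ and $V=H^0(\cO_X(1))$. A sheaf is \textit{acyclic} if all of its cohomology vanishes. Numbered references to \cite{CKM} and \cite{Bel} follow the arXiv versions.

\section{Generalities on Elementary Modifications}

\subsection{First Properties}

By Serre duality, a bundle $\cE$ on $X$ is Ulrich if and only if $\cE^\vee$ and $\cE^\vee(1)$ are acyclic.

A nef divisor $A$ on $X$ is basepoint-free and has no higher cohomology. We put
$$S_A:=\ker\bigl(H^0(\cO_X(A))\otimes\cO_X\to\cO_X(A)\bigr),\qquad M_X:=S_H,$$
so that $M_C=M_X|_C$. If $H-A$ is effective, then multiplication by a nonzero section of $\cO_X(H-A)$ makes $S_A$ a subbundle of $M_X$. If $A\ne0$ and $A^2=0$, then $A=kF$ for the class $F$ of a conic, and $S_A\cong\cO_X(-F)^{k}$.

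Let $C\subseteq X$ be a smooth irreducible curve of genus $g$ and degree $n$, with equation $f$. Let $L$ be a globally generated nonspecial line bundle on $C$, and put $m=\chi(L)$. As in \cite{Laz,CKM}, we define a rank-$m$ vector bundle $\cE_L$ by
\begin{equation}\label{elm}
0\to\cE_L^\vee\to H^0(L)\otimes\cO_X\to L\to0.
\end{equation}
The dual sequence is
\begin{equation}\label{elmdual}
0\to H^0(L)^*\otimes\cO_X\xrightarrow{\ \Phi_L\ }\cE_L\to L^{-1}(C)\to0.
\end{equation}
The divisor of $\det\Phi_L$ is $C$, and adjunction gives $\chi(L^{-1}(C))=n-m$. A general line bundle with $\chi\ge2$ is globally generated and nonspecial, because the line bundles $L$ with $H^1(L(-p))\neq0$ for some $p$ form a family of dimension at most $g-\chi+1$.

\begin{lem}\label{basics}
The following statements hold.
\begin{itemize}
\item[(i)] $\cE_L^\vee$ and $\cE_L(-1)$ are acyclic. Hence restriction to any $T\in|H|$ induces isomorphisms on the cohomology of $\cE_L$ and of $\cE_L^\vee(1)$.
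\item[(ii)] If $A$ is nef, then $H^i(\cE_L^\vee(A))\cong H^i(S_A\otimes L)$ for all $i$.
\item[(iii)] Suppose that the determinant of $\Psi:\cO_X^m\to\cE_L$ has divisor $C$. Then $L_\Psi:={\rm coker}(\Psi^\vee)$ is a globally generated nonspecial line bundle on $C$, and $(\cE_{L_\Psi},\Phi_{L_\Psi})\cong(\cE_L,\Psi)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from (\ref{elm}) and Serre duality. In (ii), both sides are the kernel of $H^0(\cO_X(A))\otimes H^0(L)\to H^0(L(A))$ for $i=0$, its cokernel for $i=1$, and zero for $i=2$. In (iii), $L_\Psi$ is killed by $f$, and $\Psi$ has corank exactly one at each point of $C$ because $C$ is smooth. So $L_\Psi$ is a line bundle on $C$. Since $\cE_L^\vee$ is acyclic, $H^0(L_\Psi)=\CC^m$ and $H^1(L_\Psi)=0$.
\end{proof}

\subsection{Two Auxiliary Results}

\begin{lem}\label{conic}
If $X\not\cong\PP^2$ and $N$ is a nonzero nef class, then $N-F$ is effective for some conic class $F$.
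\end{lem}

\begin{proof}
We may assume that $N$ is not the sum of a nonzero nef class and a nonzero effective class. Successively contracting lines orthogonal to $N$, we obtain a del Pezzo surface $X'$ and $\tau:X\to X'$ with $N=\tau^*N'$, where $N'\cdot e\ge1$ for every line $e\subseteq X'$.

Suppose that $X'$ has Picard number at least $3$. Its cone of curves is then generated by lines, and distinct lines meet at most once. So $N'-e$ is nef and nonzero, contrary to our assumption. Thus $X'$ is $\PP^2$, $\mathbb F_1$ or $\PP^1\times\PP^1$, and in the first case $\tau$ factors through $\mathbb F_1$. On $\mathbb F_1$ and $\PP^1\times\PP^1$ every nonzero nef class is a ruling plus an effective class, and rulings pull back to conic classes.
\end{proof}

Raynaud proved that every semistable rank-$2$ bundle of even degree on a smooth curve admits a theta-divisor (\cite{Ray}; see also \cite[Section 1]{Bea}). We need the following form of this result.

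\begin{lem}\label{ranktwo}
Let $P$ be a bundle of rank at most $2$ on $C$, and let $L$ be a general line bundle of given degree. Then $h^0(P\otimes L)=\chi(G\otimes L)$ for some subbundle $G\subseteq P$.
\end{lem}

\begin{proof}
This is clear if $H^0(P\otimes L)$ or $H^1(P\otimes L)$ vanishes. That covers rank at most $1$ and, by Raynaud's theorem, semistable bundles of even degree. If $P$ is stable of odd degree, choose bundles $P'\subset P\subset P''$ with quotients of length one. Both are semistable of even degree. If $\chi(P\otimes L)>0$, then $H^1(P'\otimes L)=0$, and so $H^1(P\otimes L)=0$. If $\chi(P\otimes L)<0$, then $H^0(P''\otimes L)=0$, and so $H^0(P\otimes L)=0$.

Finally let $P$ be unstable, with destabilizing line subbundle $P_1$. If $\chi((P/P_1)\otimes L)\ge0$, then $H^1(P\otimes L)=0$. Otherwise $h^0(P\otimes L)=h^0(P_1\otimes L)=\max\{0,\chi(P_1\otimes L)\}$.
\end{proof}

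\section{Theta-Divisors on Arbitrary Smooth Curves}

We deduce Theorems \ref{main} and \ref{anydegree} from Theorem \ref{key} below. We keep the notation $C,f,g,n$ of the previous section, and fix a smooth curve $T\in|H|$ meeting $C$ transversally. It has genus one. We denote its equation by $s$ and put $\Gamma=C\cap T$.

\subsection{Extending Endomorphisms}

Fix $m$ with $2\le m\le n-2$. Let $\cU\subseteq\Pic^{g-1+m}(C)$ be the dense open set of those $L$ for which $L$ and $L^{-1}(C)$ are globally generated and nonspecial, and
\begin{equation}\label{uniform}
h^0(L(-\Gamma'))=\max\{0,\,m-\#\Gamma'\}\quad\text{for all }\Gamma'\subseteq\Gamma.
\end{equation}
For $L\in\cU$, the bundle $\cE_L$ is globally generated by (\ref{elmdual}). Given a line bundle $\Lambda$ on $T$, let $\cU_\Lambda\subseteq\cU$ be the dense open set where $\dim\Hom(\cE_L|_T,\Lambda)$ is minimal.

\begin{prop}\label{extend}
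If $L\in\cU_\Lambda$, then every composite
$$x:\ \cE_L|_T\xrightarrow{\ a\ }\Lambda\xrightarrow{\ b\ }\cE_L|_T$$
is the restriction of an endomorphism of $\cE_L$.
\end{prop}

Write $\cE=\cE_L$ and $\Phi=\Phi_L$. By Lemma \ref{basics}(i), $x$ acts linearly on $H^0(\cE)=H^0(\cE|_T)$. Thus for each $\Psi:\cO_X^m\to\cE$ there is a unique morphism $x\Psi:\cO_X^m\to\cE$ restricting to $x\circ\Psi|_T$. We first show that this action fixes $C$ to first order.

\begin{lem}\label{firstorder}
The coefficient of $t$ in $\det(\Phi+t\,x\Phi)$ vanishes on $C$.
\end{lem}

\begin{proof}
It is enough to check this at a point $p\in C\setminus\Gamma$. The kernel of $\Phi(p)$ is spanned by the evaluation functional $\varphi_p\in H^0(L)^*\subseteq H^0(\cE)$, and the cokernel is the fiber of $L^{-1}(C)$ at $p$. By the formula for the derivative of the determinant at a matrix of corank one, we must show that the image of $x\varphi_p$ in $H^0(L^{-1}(C))$ vanishes at $p$.

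Put $\cE^+=\cE_{L(p)}$. The inclusion $L\subset L(p)$ gives a map $\pi:\cE^+\to\cE$, which induces the inclusion $L^{-1}(C)(-p)\subset L^{-1}(C)$ in (\ref{elmdual}). So it suffices to lift $x\varphi_p$ to $H^0(\cE^+)=H^0(\cE^+|_T)$.

Trivialize $L(p)$ near $p$. For $q$ near $p$, let $\varphi_q^+\in H^0(L(p))^*\subseteq H^0(\cE^+)$ be evaluation at $q$. The line bundle $L(p-q)$ lies in $\cU_\Lambda$, agrees with $L(p)$ near $\Gamma$, and has $\ker\varphi_q^+$ as its space of sections. Restricting (\ref{elm}) to $T$ for these two line bundles and dualizing, we obtain an exact sequence
\begin{equation}\label{hecke}
0\to\cO_T\xrightarrow{\ \varphi_q^+\ }\cE^+|_T\to\cE_{L(p-q)}|_T\to0.
\end{equation}
Hence the linear map $\Hom(\cE^+|_T,\Lambda)\to H^0(\Lambda)$ given by $a'\mapsto a'(\varphi_q^+)$ has kernel $\Hom(\cE_{L(p-q)}|_T,\Lambda)$, whose dimension does not depend on $q$. We can therefore find a holomorphic family $a_q:\cE^+|_T\to\Lambda$ with $a_q(\varphi_q^+)=0$ and $a_p=a\circ\pi$.

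Differentiate this identity at $q=p$. The derivative of $\varphi_q^+$ restricts on $H^0(L)$ to a nonzero multiple of $\varphi_p$. After rescaling $\varphi_p$ we get
$$u:=a(\varphi_p)=-\dot a_p(\varphi_p^+)\in H^0(\Lambda).$$
So $u:\cO_T\to\Lambda$ extends to $\cE^+|_T$. If $\epsilon\in\Ext^1_T(\cE|_T,\cO_T)$ is the class of (\ref{hecke}) for $q=p$, this says that $u\circ\epsilon=0$.

The obstruction to lifting $x\varphi_p=b\circ u$ is $\epsilon\circ b\circ u\in H^1(\cO_T)$. This is the product of $\epsilon\circ b\in H^1(\Lambda^{-1})$ with $u\in H^0(\Lambda)$, and so it equals $u\circ\epsilon\circ b=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}]
We first note that Lemma \ref{firstorder} holds in families over any base scheme. Indeed, by means of a Poincar\'e bundle the $\cE_{L'}$ form a vector bundle on $X\times\cU_\Lambda$. The spaces
$$H^0(\cE_{L'})=H^0(\cE_{L'}|_T),\qquad\Hom(\cE_{L'}|_T,\Lambda),\qquad\Hom(\Lambda,\cE_{L'}|_T)$$
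have constant dimension, the last by Serre duality and Riemann--Roch on $T$. As $\cU_\Lambda$ is reduced, they form vector bundles compatible with base change. The restriction to $C$ of the coefficient in Lemma \ref{firstorder} is a map of vector bundles on $\cU_\Lambda$, bilinear in $(a,b)$. It vanishes on every fiber, hence identically, and hence after any base change.

Let $Z\subseteq\Hom(\cO_X^m,\cE)$ be the scheme-theoretic preimage of $\CC^*f$ under the determinant. The cokernel of the universal map $\Psi^\vee$ is flat over $Z$ and killed by $f$. By Lemma \ref{basics}(iii) it is a family of line bundles $L_\Psi$ on $C$, and the associated family of bundles on $X$ is the constant family $\cE$. Let $Z^0\subseteq Z$ be the open neighborhood of $\Phi$ where $L_\Psi\in\cU_\Lambda$.

Near $\Phi$, the equations of $Z$ are $(\det\Psi)|_C=0$. By the first paragraph, their derivatives along the linear vector field $\Psi\mapsto x\Psi$ vanish on the scheme $Z^0$. The local flow of this vector field therefore preserves $Z^0$, so $\exp(tx)\Phi\in Z$ for small $t$. Since $a\circ b$ is a scalar, $x^2$ is a multiple of $x$, and $\exp(tx)=1+c(t)x$ with $c'(0)=1$. It follows that
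$$\det((1+tx)\Phi)\in\CC f\quad\text{for all }t\in\CC.$$

Thus $t\mapsto L_{(1+tx)\Phi}$ is a morphism to $\Pic^{g-1+m}(C)$ from a Zariski neighborhood of $0$ in $\mathbb A^1$. Such a morphism is constant. Fix $t\ne0$ in this neighborhood. An isomorphism $L_{(1+tx)\Phi}\cong L$ gives $h\in{\rm Aut}(\cE)$ and $\gamma\in{\rm GL}_m$ with $(1+tx)\Phi=h\Phi\gamma$. Setting $y=h|_T^{-1}\circ(1+tx)$, we have
\begin{equation}\label{intertwine}
y\circ\Phi|_T=\Phi|_T\circ\gamma.
\end{equation}

We claim that $\gamma$ is a scalar. By (\ref{intertwine}), the transpose of $\gamma$ descends to ${\rm coker}(\Phi^\vee|_T)=L|_\Gamma$. So it acts on the subspace $H^0(L)\subseteq H^0(L|_\Gamma)$ as multiplication by a function on $\Gamma$. Let $\Gamma_1,\dots,\Gamma_k$ be the level sets of this function. Decomposing $H^0(L)$ into eigenspaces and using (\ref{uniform}), we find
$$m=\sum_{j=1}^k\max\{0,\ \#\Gamma_j-(n-m)\}.$$
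Since $\sum_j\#\Gamma_j=n$ and $0<m<n$, this forces $k=1$, proving the claim.

As $\Phi|_T$ is generically invertible, (\ref{intertwine}) now shows that $y$ is the scalar $\gamma$. Hence $x$ is the restriction of $(\gamma h-1)/t$.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{anydegree}}

The next lemma will let us apply Proposition \ref{extend} so that the extended endomorphism has rank one.

\begin{lem}\label{choice}
Let $L\in\cU$, and suppose that $\Hom(\cE_L,\cO_X(1))\ne0$. Then at least one of the following holds:
\begin{itemize}
\item[(a)] There is a nonzero map $a:\cE_L\to\cO_X(1)$ whose kernel is generically generated by its global sections.
\item[(b)] There is a nonzero nef class $N$ with $H^0(L(-N))\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\cE=\cE_L$. By Lemma \ref{basics}(i), $\Hom(\cE,\cO_X(1))=\Hom(\cE|_T,\cO_T(1))$. Choose $a\ne0$ for which the degree $\delta$ of the image of $a|_T$ is as small as possible; note that $\delta\le d$. Put $U=H^0(\ker a)$ and $G=\ker(a|_T)$. Inside $H^0(\cE)=H^0(\cE|_T)$ we have
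$$H^0(G)=\{\sigma:a(\sigma)\in\CC s\},$$
so $U$ has codimension at most one in $H^0(G)$.

\medskip

\textbf{Case I: $\delta\ge3$.} Every line bundle of degree $\delta-1$ on $T$ embeds in $\cO_T(1)$, so $\cE|_T$ has no nonzero map to such a line bundle. On the other hand, every stable bundle on $T$ of slope at most $\delta-1$ has such a map. This follows from Riemann--Roch if the slope is less than $\delta-1$, and stable bundles of integral slope on $T$ are line bundles \cite{At}. Hence all quotient bundles of $\cE|_T$ have slope greater than $\delta-1$.

If $G$ had a quotient bundle of rank $k\ge1$ and degree at most $k$, then $\cE|_T$ would have one of slope at most
$$\frac{\delta+k}{k+1}\le\frac{\delta+1}{2}\le\delta-1.$$
So all quotient bundles of $G$ have slope greater than $1$. In particular $H^1(G(-p))=0$ for all $p\in T$, and $G$ is globally generated.

If $U$ did not generate $G$ generically, then $G$ would have a nonzero quotient bundle generated by the at most one-dimensional space $H^0(G)/U$. This quotient would be $\cO_T$, which is impossible. Thus $U$ spans an $(m-1)$-dimensional subspace in some fiber of $\cE$, hence in the general fiber, and (a) holds.

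\medskip

\textbf{Case II: $\delta\le2$.} Now $W:=H^0(\cE)/U$ has dimension at most $3$. Let $\overline\cE$ be the quotient of $\cE$ by the saturation of the subsheaf generated by $U$. It is nonzero, since $a$ factors through it, and (a) holds if it has rank one. The surjection $W\otimes\cO_X\to\overline\cE$ is not an isomorphism, since $H^0(\cE^\vee)=0$. So we may assume that $\dim W=3$ and that $\overline\cE$ has rank $2$. The kernel is reflexive of rank one, so we have an exact sequence
$$0\to\cO_X(-N)\to W\otimes\cO_X\to\overline\cE\to0.$$
The first map vanishes at only finitely many points, because $\overline\cE$ is torsion-free. Hence $N$ is nef. Also $N\neq0$, because $\overline\cE$ is not trivial.

The subbundle $R=\ker(H^0(\cE)\otimes\cO_X\to\cE)$ maps into $\cO_X(-N)$, and $R|_C$ contains $\ker(\Phi_L|_C)=L^{-1}$. We obtain maps
$$L^{-1}\to\cO_C(-N)\to W\otimes\cO_C$$
whose composite is induced by the linear map $H^0(L)^*\to W$. This linear map is nonzero because $\Phi_L$ is generically surjective, and the fibers of $L^{-1}$ span $H^0(L)^*$. So the composite is nonzero, and (b) holds.
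\end{proof}

\begin{thm}\label{key}
Let $L$ be a general line bundle on $C$ with $\chi(L)=m\ge2$. Suppose that $H^0(M_C\otimes L)$ and $H^1(M_C\otimes L)$ are both nonzero. Then $H=A+B$, where $A$ is nef, $B$ is effective, $A\cdot B\le2$, and
\begin{equation}\label{keyeq}
H^0(S_A\otimes L)\ne0,\qquad H^1(S_A\otimes L)=0.
\end{equation}
\end{thm}

\begin{proof}
We first show that $m\le n-2$. The curve $C$ is not a line, since otherwise $M_C\cong\cO_C^{d-1}\oplus\cO_C(-1)$ and $H^1(M_C\otimes L)=0$. If $u,v\in V$ vanish at $q\in C$, then $u\otimes v-v\otimes u$ defines a map $\cO_C(-1)(q)\to M_C$. At a general point $p$, the images of these maps span the linear forms vanishing at $p$ and $q$. Using two general points $q$, we see that $M_C$ is generically generated by line bundles of degree $1-n$. So $H^1(M_C\otimes L)=0$ when $m\ge n-1$.

Condition (\ref{keyeq}) says that $H^1=0$ and $\chi>0$, and is therefore open in $L$. So we may take $L$ very general. Then, for every divisor $N$ on $X$, the line bundle $L$ lies in $\cU_{\cO_T(N)}$, and each of $L(N)$ and $L^{-1}(N)$ has at most one nonzero cohomology group. Put $\cE=\cE_L$. By Lemma \ref{basics}(ii), both $H^0(\cE^\vee(1))$ and $H^1(\cE^\vee(1))$ are nonzero. In particular Lemma \ref{choice} applies.

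If $\chi(L(-F))>0$ for some conic class $F$, we may take $A=F$. Indeed $S_F=\cO_X(-F)$, a conic lies in a hyperplane, and $F\cdot(H-F)=2$. Assume from now on that there is no such $F$.

Suppose that alternative (b) of Lemma \ref{choice} holds, so that $\chi(L(-N))>0$. If $X\not\cong\PP^2$, take $F$ as in Lemma \ref{conic}. As $C$ is not a line, it is nef, and so $\chi(L(-F))>0$, which we have excluded. If $X\cong\PP^2$ with line class $\ell$, then $H^1(L(-\ell))=0$. The bundle $M_X(\ell)$ is globally generated, because the syzygies of the cubic monomials are generated by linear ones. Hence $H^1(M_C\otimes L)=0$, contrary to hypothesis.

So there is a map $a$ as in alternative (a). Let $B\ge0$ be the divisorial part of its zero scheme, and put $A=H-B$. We obtain a map $a_0:\cE\to\cO_X(A)$ which has the same kernel as $a$ and is surjective away from a finite set. Since $\cE$ is globally generated, $A$ is nef. Since $H^0(\cE^\vee)=0$, we have $A\neq0$, and so $T$ is not a component of $B$. By Lemma \ref{basics}(ii), $H^0(S_A\otimes L)\ne0$. If $A^2=0$, this would give $H^0(L(-F))\ne0$ for a conic class $F$. Hence $A$ is nef and big. Kawamata--Viehweg vanishing gives $H^1(\cO_X(-A))=0$ and
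$$0\le h^0(\cO_X(A-H))=1-\tfrac12A\cdot B.$$
It remains to prove that $H^1(\cE^\vee(A))=0$.

We claim that the restriction map
\begin{equation}\label{restr}
H^0(\cE(-A))\to H^0(\cE(-A)|_T)
\end{equation}
is surjective. Let $b:\cO_T(A)\to\cE|_T$ be given. By Proposition \ref{extend}, $b\circ a_0|_T$ extends to an endomorphism $\psi$ of $\cE$. If $\sigma\in H^0(\ker a_0)$, then $\psi(\sigma)$ vanishes on $T$, and so $\psi(\sigma)=0$. These sections generically generate $\ker a_0$, so $\psi$ kills $\ker a_0$. Thus $\psi=c\circ a_0$ for a map $c:\cO_X(A)\to\cE$, which is defined away from a finite set and hence everywhere. Since $a_0|_T\ne0$, we get $c|_T=b$. This proves the claim.

By Lemma \ref{basics}(i) and Serre duality on $T$,
$$H^0(\cE(-1)|_T)\cong H^1(\cE^\vee(1))^*\ne0.$$
Multiplying by the equation of $B$, we see that the target of (\ref{restr}) is nonzero. So $H^0(\cE(-A))\ne0$, and (\ref{elmdual}) gives $H^0(L^{-1}(C-A))\ne0$. By the choice of $L$ we then have $H^1(L^{-1}(C-A))=0$, and (\ref{elmdual}) gives $H^1(\cE(-A))=0$. Together with the surjectivity of (\ref{restr}), this implies $H^1(\cE(-A-H))=0$. This group is Serre dual to $H^1(\cE^\vee(A))$.
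\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be a general line bundle on $C$ with $\chi(L)=r$, so that $\chi(M_C\otimes L)=0$. The implications (iv)$\Rightarrow$(i) and (iii)$\Rightarrow$(ii) are clear.

Suppose first that $r=1$. Then $h^0(L)=1$, so
$$H^0(M_C\otimes L)\cong H^0(M_C)\cong H^0(\cO_X(H-C)).$$
This group vanishes under either (i) or (ii), so each implies (iii). If it vanishes, then $C$ is a rational normal curve and $L=\cO_C$.

For any $r$, therefore, (iii) implies that $L$ is globally generated and nonspecial. Lemma \ref{basics} then shows that $\cE_L^\vee$ and $\cE_L^\vee(1)$ are acyclic. So $\cE_L$ is Ulrich, and $\Phi_L$ gives (iv). This is the construction of \cite[Theorem 3.5]{CKM}.

Finally suppose that $r\ge2$ and that (iii) fails. Theorem \ref{key} gives $H=A+B$ with $\chi(S_A\otimes L)>0$. The subbundle $S_A|_C\subseteq M_C$ has slope greater than $-r$, so (ii) fails. If $\cF$ were a rank-$r$ Ulrich bundle with $c_1(\cF)=C$, then $\cF^\vee$ and $\cE_L^\vee$ would have the same rank, first Chern class and Euler characteristic. Riemann--Roch would give
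$$\chi(\cF^\vee(A))=\chi(\cE_L^\vee(A))=\chi(S_A\otimes L)>0.$$
But $H^0(\cF^\vee(A))\subseteq H^0(\cF^\vee(1))=0$ and $H^2(\cF^\vee(A))^*\cong H^0(\cF(-H-A))=0$. So (i) fails as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anydegree}]
The inequality $\ge$ is obvious. Equality holds if $H^0(M_C\otimes L)$ or $H^1(M_C\otimes L)$ vanishes, and in particular if $\chi(L)\le0$. If $\chi(L)=1$, it is attained by $G=H^0(M_C)\otimes\cO_C$. In the remaining case, take $A$ and $B$ as in Theorem \ref{key}, and let $G\subseteq M_C$ be the saturation of the image of
$$H^0(\cO_X(B))\otimes S_A|_C\to M_C.$$
Then $H^1(G\otimes L)=0$ by (\ref{keyeq}).

At a point $p$, the image of this map is the subspace of $V$ spanned by the products of sections of $\cO_X(B)$ with sections of $\cO_X(A)$ vanishing at $p$. Hopf's lemma \cite[Chapter III]{ACGH} says that if a bilinear map on $U_1\times U_2$ is nonzero on all pairs of nonzero vectors, then its values span a space of dimension at least $\dim U_1+\dim U_2-1$. Hence
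$${\rm rk}\,G\ \ge\ h^0(\cO_X(A))+h^0(\cO_X(B))-2\ \ge\ d-A\cdot B\ \ge\ d-2,$$
where the second inequality is Riemann--Roch.

So Lemma \ref{ranktwo} applies to $M_C/G$. It gives a subbundle $G'\supseteq G$ of $M_C$ with $h^0((M_C/G)\otimes L)=\chi((G'/G)\otimes L)$. Since $H^1(G\otimes L)=0$, we conclude that $h^0(M_C\otimes L)=\chi(G'\otimes L)$.
\end{proof}

\subsection{The case of singular curves}

For some classes, Hirschowitz's Horace method \cite{Hir} proves (i)$\Rightarrow$(iv) with no assumption on the curve. By a theorem of Casanellas and Hartshorne \cite[Theorem 3.9]{CH}, the first Chern class of a rank-$r$ Ulrich bundle on a cubic surface is a sum of $r$ twisted cubic classes. So for $d=3$ the next result applies to all Ulrich classes.

\begin{prop}\label{singular}
Let $D$ be a sum of $r$ classes of rational normal curves of degree $d$ on $X$. Then every effective divisor $C\in|D|$, reduced or not, is the degeneracy divisor of $r$ sections of a rank-$r$ Ulrich bundle.
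\end{prop}

\begin{proof}
The $r$ classes are basepoint-free. Represent them by smooth rational normal curves $Q_1,\dots,Q_r$ such that the schemes $Q_j\cap C$ are finite and pairwise disjoint. Put $D_j=Q_1+\dots+Q_j$. Since $D_j\cdot Q_j\le C\cdot Q_j$, there is a subscheme $Z_j\subseteq Q_j\cap C$ of length $D_j\cdot Q_j$. The sheaves $\cI_0=\cO_X$ and $\cI_j=\cI_{Z_1\cup\dots\cup Z_j}(D_j)$ fit into exact sequences
$$0\to\cI_{j-1}\to\cI_j\to\cO_{Q_j}\to0.$$
So $\cI_r$ is globally generated, has $r+1$ independent sections, and has no higher cohomology. Moreover $M_X\otimes\cI_r$ is acyclic, because $M_X$ and $M_{Q_j}\cong\cO_{\PP^1}(-1)^d$ are acyclic.

The equation $f$ of $C$ is a section of $\cI_r$, and $L=\cI_r/f\cO_X$ is a subsheaf of finite colength in $\cO_C(C)$. It is globally generated, $h^0(L)=r$, $H^1(L)=0$, and $M_X\otimes L$ is acyclic. Since $L$ has depth one along $C$, the sequence (\ref{elm}) defines a vector bundle $\cE_L$ with $r$ sections whose degeneracy divisor is $C$. The proof of Lemma \ref{basics}(i),(ii) shows that $\cE_L$ is Ulrich.
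\end{proof}

\section{The Minimal Resolution Conjecture}

We now prove Corollary \ref{cubic} and Theorem \ref{mrc}. The Betti diagram of a large general set of points on an embedded curve is that of the curve with two rows added. MRC predicts that on each diagonal at most one of the two new entries is nonzero. We use only the following criterion \cite[Corollary 1.8, its proof, and Remark 1.10]{FMP}.

\begin{prop}\label{fmp}
A smooth irreducible nondegenerate curve $C\subseteq\PP^d$ satisfies MRC if and only if, for every $i$ and a general line bundle $\xi$ of every degree, $H^0(\wedge^iM_C\otimes\xi)=0$ or $H^1(\wedge^iM_C\otimes\xi)=0$. If $d$ divides $\deg C$, this holds if and only if $\wedge^iM_C$ admits a theta-divisor for $1\le i\le d/2$. \hfill\qedsymbol
\end{prop}

\begin{proof}[Proof of Corollary \ref{cubic}]
Here $\wedge^2M_C\cong M_C^\vee(-1)$, so by Serre duality only $i=1$ has to be considered. Let $\mu_{\min}$ and $\mu_{\max}$ be the extreme Harder--Narasimhan slopes of $M_C$, and let $\xi$ be general with $\chi(\xi)=m$. By Theorem \ref{anydegree}, $H^0(M_C\otimes\xi)\ne0$ if and only if $\mu_{\max}+m>0$, and $H^1(M_C\otimes\xi)\ne0$ if and only if $\mu_{\min}+m<0$. Now apply Proposition \ref{fmp}.
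\end{proof}

To treat all exterior powers for $d\ge4$, we specialize to a curve with $d-3$ points of multiplicity $r$. On its normalization, the kernel bundle is an extension of line bundles by the kernel bundle of a curve on a cubic surface, and all the pieces have the same slope.

\begin{prop}\label{wedge}
Let $\cE$ be a rank-$r$ Ulrich bundle on $X$. For general $C\in|\det\cE|$, every exterior power of $M_C$ admits a theta-divisor.
\end{prop}

\begin{proof}
Let $\sigma:Y\to X$ be the blowup of $d-3$ general points, with exceptional curves $e_j$, and put $e=\sum e_j$. Then $H_Y=\sigma^*H-e$ embeds $Y$ as a smooth cubic surface. Following Kim \cite{Kim}, consider $\cF=(\sigma^*\cE)(-e)$. We have
$$\cF(-H_Y)=\sigma^*(\cE(-1)),\qquad\cF(-2H_Y)=\sigma^*(\cE(-2))\otimes\cO_Y(e).$$
Both are acyclic, because $R\sigma_*\cO_Y=R\sigma_*\cO_Y(e)=\cO_X$. So $\cF$ is Ulrich on $Y$.

By \cite[Lemma 2.18]{CKM}, the determinant of an Ulrich bundle on a del Pezzo surface has a smooth irreducible member. Choose such a curve $\widetilde C\in|\det\cF|$. It has degree $3r$ on $Y$, and $\widetilde C\cdot e_j=r$ for all $j$. By Theorem \ref{main}, the rank-$3$ bundle $M_Y|_{\widetilde C}$ admits a theta-divisor. By Serre duality so does its dual, and hence so do all of its exterior powers.

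Comparing the evaluation maps of $H_Y$ and $\sigma^*H$ gives an exact sequence
$$0\to M_Y\to\sigma^*M_X\to\bigoplus_{j=1}^{d-3}\cO_Y(-e_j)\to0.$$
Fix $i$. The bundle $\wedge^i\sigma^*M_X|_{\widetilde C}$ has a filtration whose quotients are of the form $\wedge^kM_Y|_{\widetilde C}\otimes\eta$, with $\eta$ a line bundle of degree $-(i-k)r$. Each has slope $-ir$ and admits a theta-divisor. So $\wedge^i\sigma^*M_X\otimes\widetilde L$ is acyclic for a general line bundle $\widetilde L$ on $\widetilde C$ with $\chi(\widetilde L)=ir$.

The curve $C_0=\sigma(\widetilde C)$ is an integral member of $|\det\cE|$, and $\sigma_*\widetilde L$ is a torsion-free sheaf of rank one on it. By the projection formula, $\wedge^iM_X\otimes\sigma_*\widetilde L$ is acyclic. On an integral curve in a smooth surface, every torsion-free sheaf of rank one is a flat limit of line bundles \cite{AIK}. By semicontinuity, $\wedge^iM_X\otimes L_0$ is acyclic for some line bundle $L_0$ on $C_0$.

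Represent $L_0$ by a divisor supported at smooth points of $C_0$. These points move with the curve over an analytic neighborhood of $C_0$ in $|\det\cE|$. By semicontinuity again, $\wedge^iM_C$ admits a theta-divisor for all nearby smooth members $C$. This property is Zariski open among smooth members \cite[Proposition 3.2]{CKM}, and there are finitely many values of $i$.
\end{proof}

For $d=4$ we can do without the specialization, by using the isomorphism ${\rm SL}_4\cong{\rm Spin}_6$. The Pfaffian sections below were used by Pauly \cite{Pau} to study rank-$4$ bundles in genus $2$.

\begin{lem}\label{spin}
If a rank-$4$ bundle $G$ on a smooth curve $C$ admits a theta-divisor, then so does $\wedge^2G$.
\end{lem}

\begin{proof}
The bundle $G$ is semistable of integral slope. If $g\le1$, it is an iterated extension of line bundles of equal degree, and the claim follows.

Let $g\ge2$, and twist $G$ so that its determinant is trivial. Let $\mathcal P$ be the positive generator of the Picard group of the stack of ${\rm SL}_4$-bundles on $C$. For $L\in\Pic^{g-1}(C)$, the locus $\{E:H^0(E\otimes L)\ne0\}$ is the zero set of a section of $\mathcal P$. By hypothesis, one of these sections is nonzero at $G$.

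The standard orthogonal representation of ${\rm Spin}_6\cong{\rm SL}_4$ is $\wedge^2\CC^4$. So each theta-characteristic $\kappa$ defines a Pfaffian section $s_\kappa$ of $\mathcal P$, with zero set $\{E:H^0(\wedge^2E\otimes\kappa)\ne0\}$. On every smooth curve of genus $g\ge2$, the sections $s_\kappa$ form a basis of $H^0(\mathcal P)$ (\cite[Proposition 8.2]{PR}, \cite[Proposition 2.3]{Bel}). Hence some $s_\kappa$ is nonzero at $G$, and $\wedge^2G\otimes\kappa$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mrc}]
All smooth members of $|D|$ are irreducible and nondegenerate, since these properties are detected by $H^1(\cO_X(-D))$ and $H^0(\cO_X(H-D))$. Propositions \ref{wedge} and \ref{fmp} give (i)$\Rightarrow$(ii). Proposition \ref{fmp} and Theorem \ref{main} give the converse, and (iii)$\Rightarrow$(ii) is clear.

Assume (i) and $d\le4$, and let $C\in|D|$ be any smooth curve. By Theorem \ref{main}, $M_C$ admits a theta-divisor. If $d=4$, then so does $\wedge^2M_C$, by Lemma \ref{spin}. Hence $C$ satisfies MRC by Proposition \ref{fmp}.
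\end{proof}

\end{document}
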